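# A short proof of Janno's uniqueness theorem for generalized fractional diffusion with unknown history

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the equation $\frac{d}{dt}[u-A(M*u)]=f$ on $(0,T)$. Janno proved that, for suitable sources, the values of $u$ and $f$ on a final interval $(t_0,T)$ determine the product $MA$ and the whole history of $u$ and $f$. His proof constructs an analytic resolvent family and then applies the Titchmarsh convolution theorem. We give a short proof that uses neither. It consists of one identity for the finite Laplace transform, one Liouville-type lemma, and some algebra. It also removes several hypotheses.

## 1. The theorem and its background

Let $X\ne\{0\}$ be a complex Banach space, and write $(M*u)(t)=\int_0^tM(t-\tau)u(\tau)\,d\tau$. Equalities between integrable functions are understood almost everywhere.

Let $\mathcal{CM}$ be the class of completely monotone functions on $(0,\infty)$ that are integrable near $0$. Let $\mathcal{CM}_\dagger$ consist of those $M\in\mathcal{CM}$ whose Laplace transform $\widehat M$ has no meromorphic extension to $\mathbb C$. The basic example is $M(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $0<\alpha<1$.

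We call a closed operator $A$ in $X$ *sectorial* if, for some $\theta\in(\pi/2,\pi)$ and $r_0,C>0$, its resolvent exists and satisfies

$$
\|\lambda(\lambda-A)^{-1}\|\le C\qquad\text{for } |\lambda|\ge r_0,\ \ |\arg\lambda|\le\theta. \tag{1}
$$

Given $f\in L^1(0,T;X)$, a *solution for $(M,A,f)$* is a function $u\in C([0,T];X)$ such that $M*u$ is continuous into $D(A)$ with the graph norm, and

$$
g:=u-A(M*u)\in W^{1,1}(0,T;X),\qquad g'=f. \tag{2}
$$

Note that $g(0)=u(0)$.

**Theorem.** *Let $M_1\in\mathcal{CM}_\dagger$ and $M_2\in\mathcal{CM}$. Let $A_1,A_2$ be sectorial, with $A_1$ injective. Let $u_j$ be a solution for $(M_j,A_j,f_j)$, $j=1,2$. Suppose that $0<t_0<t_1<T$ and*

$$
u_1=u_2\ \text{ and }\ f_1=f_2=:f\ \text{ on }(t_0,T),\qquad f=0\ \text{ on }(t_0,t_1).
$$

*Assume one of the following conditions.*

**(a)** *There are times $t_1<t_2<\dots<T$, vectors $x_i$ with dense span in $X$, and nonzero functions $\psi_i\in L^1(t_i,t_{i+1})$ such that $f=\psi_ix_i$ on $(t_i,t_{i+1})$ for every $i\ge1$.*

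**(b)** *There is a set $\Phi\subset X^*$ that separates the points of $X$, such that every $\phi\in\Phi$ satisfies $\phi\circ f\ne0$ in $L^1(t_1,T)$ and is a common eigenfunctional. That is, there are scalars $\lambda_1,\lambda_2$, depending on $\phi$, with $\phi(A_jx)=\lambda_j\phi(x)$ for all $x\in D(A_j)$.*

*Then $D(A_1)=D(A_2)$, and there is $c>0$ with $cM_1=M_2$ and $A_1=cA_2$. Moreover, $f_1=f_2$ and $u_1=u_2$ on $(0,T)$.*

### Relation to Janno's statement

This contains the main theorem of Janno [1, Theorem 1]. The solution class and the conclusion are the same, and his hypotheses imply ours.

* His operators are densely defined and satisfy $\|(\lambda-A)^{-1}\|\le C/|\lambda-\omega_0|$ for $|\arg(\lambda-\omega_0)|<\pi/2+\theta_0$. This gives (1) for any $\theta\in(\pi/2,\pi/2+\theta_0)$.
* His first alternative is (a) with further conditions on the supports of the $\psi_i$. It also requires $D(A_1)\cap D(A_2)$ to be dense in each domain for the graph norm.
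* In his second alternative, $X$ is a Hilbert space, the $A_j$ are self-adjoint with a common orthonormal eigenbasis $(x_k)$, and $\langle f,x_k\rangle\not\equiv0$ on $(t_1,T)$ for all $k$. Then (b) holds with $\Phi=\{\langle\,\cdot\,,x_k\rangle:k\in\mathbb N\}$.

The condition $X\ne\{0\}$ is necessary and is implicit in [1].

### Previous work

For known $M$ and $A$, recovery of the history is due to Kinash and Janno [2]. For simultaneous recovery, the only proof I know is that of [1]. The recent paper [3] also refers to its analyticity argument for the removal of an unknown history.

The proof in [1] runs through eight lemmas. It takes representation, generation and perturbation theorems for Volterra equations from Prüss [4, Proposition 1.2, Theorems 2.1 and 2.3, Corollary 2.4]. It proves that the resolvent family is analytic in time by estimating a series of contour integrals, and then removes the history by analytic continuation. The identification of $MA$ takes three applications of the Titchmarsh convolution theorem and a separate domain argument for each alternative. A further continuation argument recovers the history.

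### What is new

The proof below works directly with the two given solutions on $[0,T]$. It needs no resolvent family, no existence or uniqueness theory for (2), no analyticity in time and no Titchmarsh theorem. The same lemma both removes the history and identifies the equation. The quantity identified is $(I-\widehat M(s)A)^{-1}$, so equality of the domains is automatic. As a result, the assumptions of dense domains, a common core, Hilbert structure and self-adjointness are no longer needed.

The following ideas are borrowed. The use of the gap $(t_0,t_1)$ and the induction over the pulses in (a) come from [1]. The final contradiction by meromorphy comes from [2], as adapted in [1]. The finite Laplace transform is a classical tool for abstract Cauchy problems; see Lyubich [5]. Lemma 1 rests on Nevanlinna's classical growth estimate for quotients of bounded holomorphic functions. It is related to Watson's uniqueness theorem and to complex-variable proofs of Titchmarsh's theorem such as [6]. We prove it in full.

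### Tools

Besides elementary functional and complex analysis and the uniqueness theorem for Laplace transforms, we use three textbook facts.

* **Bernstein's theorem** [7, Theorem 1.4]. A completely monotone function has the form $M(t)=\int e^{-\xi t}\,dq(\xi)$ for a positive measure $q$ on $[0,\infty)$.
* **The Poisson–Jensen inequality** [8, Chapter XI]. If $F$ is holomorphic in the unit disc and $|z|<r<1$, then $\log|F(z)|$ is at most the Poisson integral of $\log|F|$ over the circle of radius $r$. The Poisson kernel is positive and at most $(r+|z|)/(r-|z|)$.
* **The Phragmén–Lindelöf principle** [8, Section VI.4]. If an entire function is bounded on the imaginary axis and is $O(\exp(C|s|^\gamma))$ in the right half-plane for some $\gamma<1$, then it is bounded in that half-plane.

## 2. Two lemmas

For $\theta\in(\pi/2,\pi)$ and $\omega\in\mathbb R$, let

$$
\Sigma=\{\omega+z:\ z\ne0,\ |\arg z|<\theta\}.
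$$

The essential point is that this sector is wider than a half-plane.

**Lemma 1.** *Let $G$ be a nonconstant scalar entire function that is bounded on $\{\operatorname{Re}s\le\omega\}$. Let $h$ be holomorphic on $\Sigma$ with values in a Banach space. If $h$ and $Gh$ are both bounded on $\Sigma$, then $h=0$.*

*Proof.* Suppose $h\ne0$. After applying a functional and translating, we may assume that $h$ is scalar and $\omega=0$. The function $h$ cannot vanish on the whole positive axis. After dilating $s$ and multiplying $h$ by a constant, we therefore have $h(1)\ne0$, $|h|\le1$ and $|Gh|\le1$. Hence

$$
\log^+|G|\le-\log|h|\quad\text{on }\Sigma.
$$

Put $a=-\log|h(1)|$ and $\gamma=\pi/(2\theta)<1$. The substitutions $w=s^\gamma$ and $z=(w-1)/(w+1)$ map $\Sigma$ conformally onto the unit disc and send $s=1$ to $z=0$. Regard $G$ and $h$ as functions of $z$.

By the Poisson–Jensen inequality for $h$ at the centre, the mean of $-\log|h|$ over each circle $|z|=r$ is at most $a$. So the mean of $\log^+|G|$ is also at most $a$. Now apply the inequality to $G$ and let $r\to1$:

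$$
\log|G(s)|\le a\,\frac{1+|z|}{1-|z|}\le\frac{4a}{1-|z|^2}=a\,\frac{|w+1|^2}{\operatorname{Re}w}.
$$

If $\operatorname{Re}s\ge0$ and $|s|\ge1$, then $|w+1|\le2|w|$ and $\operatorname{Re}w\ge|w|\cos(\gamma\pi/2)$. Thus $\log|G(s)|\le C|s|^\gamma$ there. By Phragmén–Lindelöf, $G$ is bounded in the right half-plane, and hence in $\mathbb C$. This contradicts Liouville's theorem. ∎

For a scalar or vector function $v\in L^1(0,b)$, define the finite Laplace transform, normalized at the right endpoint, by

$$
L_bv(s)=\int_0^be^{s(b-t)}v(t)\,dt .
$$

It is entire, is bounded on every half-plane $\operatorname{Re}s\le\omega$, and tends to $0$ as $s\to-\infty$ along the real axis. By uniqueness of Laplace transforms, it is constant only if $v=0$ on $(0,b)$. So Lemma 1 applies to $G=L_bv$ for every nonzero scalar $v\in L^1(0,b)$. It also applies to $G(s)=e^{\delta s}$ with $\delta>0$.

The next lemma says that the usual Laplace-domain solution formula holds on a finite interval, up to a bounded error.

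**Lemma 2.** *Let $M\in\mathcal{CM}$, let $A$ satisfy (1), and let $\omega>0$ be sufficiently large. Then $\widehat M$ extends to a bounded holomorphic function $m$ on $\Sigma$. The functions $1/s$ and*

$$
H(s)=(I-m(s)A)^{-1}\in\mathcal B(X)
$$

*are also bounded and holomorphic on $\Sigma$, where we set $H=I$ if $M=0$. Moreover, for every solution $u$ for $(M,A,f)$ and every $b\in(0,T]$, the function*

$$
E_b(s)=L_bu(s)-s^{-1}H(s)\big(e^{sb}u(0)+L_bf(s)\big)
$$

*is bounded on $\Sigma$.*

*Proof.* Put $\kappa=\cos(\theta/2)>0$. For $s=|s|e^{i\alpha}\neq0$ with $|\alpha|\le\theta$, and for $\xi\ge0$, we have

$$
\operatorname{Re}\big(e^{-i\alpha/2}(s+\xi)\big)=(|s|+\xi)\cos(\alpha/2).
$$

It follows that

$$
|s+\xi|\ge\kappa(|s|+\xi),\qquad \operatorname{Re}\frac{e^{i\alpha/2}}{s+\xi}\ge\frac{\kappa}{|s+\xi|}. \tag{3}
$$

Every $s\in\Sigma$ satisfies $|\arg s|<\theta$ and, by the first inequality, $|s|\ge\kappa\omega$. In particular, $1/s$ is bounded on $\Sigma$.

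With $g$ as in (2), integration by parts gives

$$
L_bg(s)=s^{-1}\big(e^{sb}u(0)+L_bf(s)-g(b)\big). \tag{4}
$$

If $M=0$, then $u=g$ and $E_b=-g(b)/s$, and we are done. So let $M\ne0$, with Bernstein measure $q\neq0$.

*The bound for $H$.* Set $m(s)=\int(s+\xi)^{-1}dq(\xi)$. For $s>0$ this equals $\widehat M(s)$, which is finite and decreases to $0$ as $s\to\infty$. By (3), $m$ is holomorphic for $|\arg s|<\theta$, and

$$
0<\kappa\int\frac{dq(\xi)}{|s+\xi|}\le|m(s)|\le\kappa^{-1}\widehat M(\kappa\omega),\qquad s\in\Sigma. \tag{5}
$$

Each number $(s+\xi)^{-1}$ lies in the closed convex cone generated by $1$ and $\bar s$. Hence so does $m(s)$, which gives $|\arg m(s)|\le\theta$. Thus, for large $\omega$, the point $\lambda=1/m(s)$ lies in the region of (1) for every $s\in\Sigma$. Therefore $H(s)=\lambda(\lambda-A)^{-1}$ is bounded and holomorphic on $\Sigma$.

*The bound for $E_b$.* Put $U=L_bu$. Since

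$$
\int_\tau^be^{s(b-t)}e^{-\xi(t-\tau)}\,dt=\frac{e^{s(b-\tau)}-e^{-\xi(b-\tau)}}{s+\xi},
$$

Fubini's theorem gives, for $s\in\Sigma$,

$$
L_b(M*u)(s)=\int\frac{U(s)-U(-\xi)}{s+\xi}\,dq(\xi)=m(s)\big(U(s)-W(s)\big),
$$

where

$$
W(s)=\frac1{m(s)}\int\frac{U(-\xi)}{s+\xi}\,dq(\xi).
$$

We have $\|U(-\xi)\|\le\|u\|_{L^1}$ for $\xi\geq0$. So (5) shows that $\|W(s)\|\le\kappa^{-1}\|u\|_{L^1}$.

Apply $L_b$ to $u-A(M*u)=g$. Since $A$ is closed, $U-W$ takes values in $D(A)$ and $U-mA(U-W)=L_bg$. Subtracting $W$ from both sides gives

$$
(I-mA)(U-W)=L_bg-W.
$$

Hence $U=W+H(L_bg-W)$. By (4),

$$
E_b=(I-H)W-s^{-1}Hg(b),
$$

which is bounded on $\Sigma$. ∎

## 3. Proof of the theorem

Choose $\theta$ so that (1) holds for both operators. Then choose $\omega$ so large that Lemma 2 applies to both equations. Denote the resulting functions by $m_j$, $H_j$ and $E_{j,b}$. Extend the common source $f$ by zero to $(0,t_0)$, and put

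$$
Y=E_{1,t_0}-E_{2,t_0},\qquad K=s^{-1}(H_1-H_2).
$$

Both functions are bounded and holomorphic on $\Sigma$.

**Step 1. The gap removes the history.** Let $t_0\le b\le T$, and split the integrals in $E_{j,b}$ at $t_0$. Since $u_1=u_2$ and $f_1=f_2=f$ after $t_0$, we get

$$
E_{1,b}-E_{2,b}=e^{s(b-t_0)}Y-K\,L_bf. \tag{6}
$$

The left side is bounded on $\Sigma$. For $b=t_1$ we have $L_bf=0$, so $e^{s(t_1-t_0)}Y$ is bounded. Lemma 1 gives $Y=0$. Returning to (6), we conclude that

$$
K\,L_bf\ \text{ is bounded on }\Sigma\text{ for each }b\in[t_0,T]. \tag{7}
$$

**Step 2. The source forces $H_1=H_2$.**

In case (a), extend each $\psi_i$ by zero. Let $i\ge1$, and suppose that $Kx_l=0$ for all $l<i$. For $b=t_{i+1}$ we then have

$$
K\,L_bf=(L_b\psi_i)\,Kx_i .
$$

By (7) and Lemma 1, $Kx_i=0$. Induction and the density of the span give $K=0$.

In case (b), let $\phi\in\Phi$; note that $\phi\ne0$. The definition of $H_j$ gives $(1-\lambda_jm_j)\,\phi\circ H_j=\phi$. So each $\phi\circ H_j(s)$ is a scalar multiple of $\phi$, and $\phi\circ K(s)=h(s)\phi$ for a scalar function $h$. Evaluating at a vector $x$ with $\phi(x)=1$ shows that $h$ is bounded and holomorphic. Now

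$$
\phi(K\,L_Tf)=h\,L_T(\phi\circ f).
$$

By (7) and Lemma 1, $h=0$. Since $\Phi$ separates points, $K=0$.

**Step 3. The kernel and the operator.** We have $M_1\ne0$ because $M_1\in\mathcal{CM}_\dagger$. We have $A_1\ne0$ because $A_1$ is injective and its domain, the range of a resolvent, is nonzero. Also $M_2\ne0$, since otherwise $H_1=H_2=I$, which forces $A_1=0$.

Taking ranges and inverses in $H_1=H_2$ now gives

$$
D(A_1)=D(A_2),\qquad m_1(s)A_1=m_2(s)A_2\quad(s\in\Sigma).
$$

Fix a real $s_0>\omega$ and put $c=m_2(s_0)/m_1(s_0)>0$. Then $A_1=cA_2$. Consequently $(cm_1-m_2)A_2=0$, and so $cm_1=m_2$. Uniqueness of Laplace transforms gives $cM_1=M_2$.

**Step 4. The history.** The functions

$$
V=L_{t_0}(u_1-u_2),\qquad N=e^{st_0}\big(u_1(0)-u_2(0)\big)+L_{t_0}(f_1-f_2)
$$

are entire. Since $H_1=H_2$, the identity $Y=0$ says that $V=s^{-1}H_1N$. Thus, on $\Sigma$, the function $V$ takes values in $D(A_1)$ and

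$$
s\,m_1A_1V=sV-N.
$$

Fix a resolvent $R=(\lambda_0-A_1)^{-1}$. The operator $B=A_1R=\lambda_0R-I$ is bounded and injective, and it equals $RA_1$ on $D(A_1)$. Applying $R$ gives $s\,m_1BV=R(sV-N)$.

If $V\not\equiv0$, choose $\phi\in X^*$ with $\phi(BV)\not\equiv0$. Then

$$
m_1(s)=\frac{\phi\big(R(sV(s)-N(s))\big)}{s\,\phi(BV(s))}
$$

on $\Sigma$, away from the zeros of the denominator. The right side is a quotient of entire functions, which contradicts $M_1\in\mathcal{CM}_\dagger$.

Hence $V=0$. So $u_1=u_2$ on $(0,t_0)$, and therefore on $[0,T]$. By Step 3, $A_1(M_1*u_1)=A_2(M_2*u_2)$. Equation (2) now gives $f_1=f_2$. ∎

## 4. The case of a known operator

The same argument also proves [1, Theorem 2].

**Proposition.** *In the theorem, replace (a) and (b) by the assumption that $A_1=A_2$ and $f\ne0$ in $L^1(t_1,T;X)$. Then $M_1=M_2$, $u_1=u_2$ and $f_1=f_2$.*

*Proof.* Step 1 is unchanged. Take $R$ and $B$ as in Step 4, and put $P_j=R-m_jB$. These operators commute, are uniformly bounded on $\Sigma$, and satisfy $P_jH_j=R$. Hence

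$$
P_1P_2K=s^{-1}(P_2-P_1)R=s^{-1}(m_1-m_2)BR.
$$

By (7), the function $s^{-1}(m_1-m_2)\,BR\,L_Tf$ is bounded on $\Sigma$. Since $L_Tf$ is nonconstant and $BR$ is injective, $G=\phi(BR\,L_Tf)$ is nonconstant for some $\phi\in X^*$. Lemma 1, applied with $h=s^{-1}(m_1-m_2)$, gives $m_1=m_2$. Thus $M_1=M_2$ and $H_1=H_2$, and Step 4 completes the proof. ∎
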